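# A Short Proof of the Finite Blocklength Achievability Bound for the Arbitrarily-Varying Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the finite blocklength achievability bound of Kosut and Kliewer for the arbitrarily-varying channel (AVC) without shared randomness. The random codebook is conditioned on the adversary's best response, after which the bound follows from the chain rule and the inequalities of Pinsker and Jensen. Neither a concentration lemma for dependent variables nor a truncation argument is needed. The resulting bound holds under the original hypotheses, is at least as strong in every term, and reduces exactly to the random coding union bound when there is no adversary.

## I. Introduction

A jammer that knows the codebook can tailor its interference to it. The arbitrarily-varying channel (AVC) [1] models this threat by letting an adversary choose the channel state with knowledge of the code, though not of the message. If the encoder and decoder share no randomness, it is not enough that a random codebook be good on average against each state: one codebook must withstand all states at once. The capacity in this setting was determined by Ahlswede [2] and by Csiszár and Narayan [3], the latter also under cost constraints.

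In this paper, we give a short proof of the central result of Kosut and Kliewer [4, Thm. 1]. This is an AVC counterpart of the random coding union (RCU) bound [5], and it underlies their achievability result for the dispersion. Their proof, which refines that of [3], is the simplest earlier one known to us. It establishes a Chernoff bound for dependent variables, truncates the error probabilities so that this bound applies, and then excludes three bad events for each state. Lemmas of this kind are also used to select codewords in later work, such as [6, App. C]. We replace these steps by a change of measure. Among the states $\mathcal S$, one is a best response to at least a fraction $1/|\mathcal S|$ of all codebooks. Conditioning on this event costs at most $\ln|\mathcal S|$ in relative entropy, and the cost is shared among all the codewords. A typical codeword can therefore be exchanged for an independent one, and ordinary random coding analysis applies.

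The decoder and the separation of competing codewords into earlier and later ones are taken from [4], and the separation goes back to [3]. Conditioning a product measure and then applying the chain rule and Pinsker's inequality is Marton's method [7]. Bounding the effect of a data-dependent choice by the information it carries is the idea of [8], [9]. Our contribution is to apply these ideas to the adversary's choice of state.

## II. Preliminaries

### A. Notation

Let $[M]=\{1,\ldots,M\}$, and let $P^M$ denote the $M$-fold product of a distribution $P$. For a distribution $Q$ on $\mathcal X^M$, we write $Q_{i:j}$ for its marginal on coordinates $i,\ldots,j$; an empty range of coordinates is omitted from products. We use $\log$ for the base 2 logarithm and $\ln$ for the natural one. Relative entropy $D(\cdot\|\cdot)$ is in nats. All sets and functions are assumed measurable.

### B. Problem Description

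A single-shot AVC consists of arbitrary input and output alphabets $\mathcal X$ and $\mathcal Y$, a state set $\mathcal S$, and a channel $W(y|x,s)$. We take $\mathcal S$ to be finite, since the bound of [4] is vacuous otherwise. A code consists of a codebook $c=(c_1,\ldots,c_M)\in\mathcal X^M$ and a decoder $\psi:\mathcal Y\to[M]$. Its average probability of error in state $s$ is

$$
P_e(c|s)=\frac1M\sum_{i=1}^M W\big(\{y:\psi(y)\ne i\}\,\big|\,c_i,s\big).
$$

It is an $(M,\epsilon)$ code if $P_e(c|s)\le\epsilon$ for every $s\in\mathcal S$.

An $n$-length cost-constrained AVC is the special case in which the channel is $W^n$, and the inputs and states are the sequences in $\mathcal X^n$ and $\mathcal S^n$ that meet their cost constraints.

## III. Finite Blocklength Achievability Bound

The following theorem contains [4, Thm. 1].

**Theorem 1.** *Fix a distribution $P_X$, a set $\mathcal A\subseteq\mathcal X\times\mathcal Y$, and a test $Z(x,\bar x,y)\in\{0,1\}$ satisfying*

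$$
Z(x,\bar x,y)\,Z(\bar x,x,y)=0\quad\text{for all }x,\bar x,y. \tag{1}
$$

*For $s\in\mathcal S$, let $(X,\bar X,Y_s)\sim P_X(x)P_X(\bar x)W(y|x,s)$, and define*

$$
\begin{aligned}
\alpha_s&=\mathbb P\big((X,Y_s)\notin\mathcal A\big),\\
q_s(\bar x)&=\mathbb P\big(Z(X,\bar x,Y_s)=0,\ (X,Y_s)\in\mathcal A\big),\\
\beta_s&=\mathbb E\,q_s(\bar X),\qquad \gamma_s=\operatorname{ess\,sup}\,q_s(\bar X).
\end{aligned}
$$

*For every $M$, there is an $(M,\epsilon)$ code with*

$$
\epsilon\le\max_s\,\inf_{\lambda>0}\left[\alpha_s+\frac{e^\lambda-1}{\lambda}(M-1)\beta_s+\frac{\gamma_s\ln|\mathcal S|}{\lambda}\right]+\sqrt{\frac{2\ln|\mathcal S|}{M}}. \tag{2}
$$

Taking $\lambda=\ln2$ gives

$$
\epsilon\le\max_s\Big[\alpha_s+(\log e)(M-1)\beta_s+\gamma_s\log|\mathcal S|\Big]+\sqrt{\frac{2\ln|\mathcal S|}{M}}. \tag{3}
$$

Under the same hypotheses, the bound of [4, Thm. 1] is

$$
\epsilon\le\max_s\Big[\alpha_s+(2\log e)M\beta_s+2\gamma_s\log(3|\mathcal S|)\Big]+\sqrt{\frac{2\ln(3|\mathcal S|)}{M}}, \tag{4}
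$$

which follows from (3) term by term.

We read $Z(x,\bar x,y)=1$ as "$x$ beats $\bar x$ given $y$." As in [4], the decoder outputs the message whose codeword beats all the others:

$$
\psi(y)=i\quad\text{if } Z(c_i,c_j,y)=1\text{ for all }j\ne i.
$$

By (1), at most one message qualifies. If none does, we set $\psi(y)=1$.

*Remark 1.* If $|\mathcal S|=1$, letting $\lambda\to0$ in (2) gives $\epsilon\le\alpha_s+(M-1)\beta_s$. Let $\imath$ be the information density, and let $p(x,y)=\mathbb P(\imath(\bar X;y)\ge\imath(x;y))$. Choose $Z=\mathbf 1\{\imath(x;y)>\imath(\bar x;y)\}$ and $\mathcal A=\{(x,y):(M-1)p(x,y)\le1\}$. The bound becomes

$$
\epsilon\le\mathbb E\min\{1,(M-1)\,p(X,Y_s)\},
$$

which is exactly the RCU bound of [5]. The same specialization of (4) has $(2\log e)M$ in place of $M-1$, along with two additional terms.

The proof uses two textbook properties of relative entropy (see, e.g., [10]). The first is Pinsker's inequality: for any distributions $Q,P$ and any event $\mathcal E$,

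$$
Q(\mathcal E)\le P(\mathcal E)+\sqrt{D(Q\|P)/2}. \tag{5}
$$

The second is the chain rule. If $Q$ has a bounded density with respect to $P_X^M$, and

$$
d_i^-=D(Q_{1:i}\,\|\,Q_{1:i-1}\times P_X),\qquad d_i^+=D(Q_{i:M}\,\|\,P_X\times Q_{i+1:M}),
$$

then

$$
\sum_{i=1}^M d_i^-=\sum_{i=1}^M d_i^+=D(Q\|P_X^M). \tag{6}
$$

Indeed, if $r_i$ is the density of $Q_{1:i}$ with respect to $P_X^i$ and $r_0=1$, then $d_i^-=\mathbb E_Q\ln(r_i/r_{i-1})$, so the first sum telescopes. The second is the same with the coordinates reversed.

*Proof of Thm. 1.* Every codebook has a worst state. Hence there is a state $s$, fixed from now on, for which the set

$$
\mathcal B=\big\{c:\ P_e(c|s)=\max_{s'}P_e(c|s')\big\}
$$

has $P_X^M(\mathcal B)\ge1/|\mathcal S|$. Draw the codebook $C=(C_1,\ldots,C_M)$ from $Q=P_X^M(\,\cdot\,|\mathcal B)$. Then

$$
Q\le|\mathcal S|\,P_X^M,\qquad\text{and so}\qquad D(Q\|P_X^M)\le\ln|\mathcal S|. \tag{7}
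$$

It suffices to bound $\mathbb E\,P_e(C|s)$, because some $c\in\mathcal B$ has $P_e(c|s)$ at most this mean, and for that $c$ no other state is worse.

Let $Y_i$ be the channel output when $C_i$ is sent in state $s$. Message $i$ is decoded correctly unless one of the following events occurs:

$$
\begin{aligned}
\mathcal E_i^-&=\{(C_i,Y_i)\notin\mathcal A,\ \text{ or }\ Z(C_i,C_j,Y_i)=0\text{ for some }j<i\},\\
\mathcal E_i^+&=\{(C_i,Y_i)\in\mathcal A,\ \text{ and }\ Z(C_i,C_j,Y_i)=0\text{ for some }j>i\}.
\end{aligned}
$$

We exchange $(C_i,Y_i)$ for a pair $(X,Y_s)$ independent of $C$. The relative entropy of the law of $(C_1,\ldots,C_{i-1},C_i,Y_i)$ with respect to that of $(C_1,\ldots,C_{i-1},X,Y_s)$ is $d_i^-$, since both outputs are produced by the same channel. Applying (5), and then the union bound to the exchanged event, gives

$$
\mathbb P(\mathcal E_i^-)\le\alpha_s+\sum_{j<i}\mathbb E\,q_s(C_j)+\sqrt{d_i^-/2}.
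$$

The same exchange, keeping $C_{i+1},\ldots,C_M$ instead, gives

$$
\mathbb P(\mathcal E_i^+)\le\sum_{j>i}\mathbb E\,q_s(C_j)+\sqrt{d_i^+/2}.
$$

Add these bounds and average over $i$. With $T=\sum_{j=1}^Mq_s(C_j)$, we obtain

$$
\mathbb E\,P_e(C|s)\le\alpha_s+\frac{M-1}{M}\,\mathbb E\,T+2\sqrt{\frac{\ln|\mathcal S|}{2M}}, \tag{8}
$$

where the last term follows from (6), (7), and the concavity of the square root.

It remains to bound $\mathbb E\,T$. If $\gamma_s=0$, then $T=0$ almost surely. Otherwise, for any $\lambda>0$,

$$
e^{\lambda\,\mathbb ET/\gamma_s}
\le\mathbb E\,e^{\lambda T/\gamma_s}
\le|\mathcal S|\Big(\mathbb E\,e^{\lambda q_s(\bar X)/\gamma_s}\Big)^M
\le|\mathcal S|\,e^{M(e^\lambda-1)\beta_s/\gamma_s}.
$$

The first step is Jensen's inequality, and the second is (7). The third uses $e^{\lambda u}\le1+(e^\lambda-1)u$ for $u\in[0,1]$, followed by $1+v\le e^v$. In either case,

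$$
\mathbb E\,T\le\frac{e^\lambda-1}{\lambda}M\beta_s+\frac{\gamma_s\ln|\mathcal S|}{\lambda}.
$$

Substituting into (8) and taking the infimum over $\lambda$ proves (2). ∎

*Remark 2.* The Chernoff bound in [4] requires control of a conditional mean for almost every realization of the preceding codewords, which is why the error probabilities there must be truncated. In (8), only the average $\mathbb E\,T$ appears. The factor 2 saved between (4) and (3) has a separate source: each competing codeword is counted once, as either earlier or later.

## IV. Dispersion Bounds

We now record the form in which Thm. 1 enters second-order analysis. Consider an $n$-length cost-constrained AVC with single-letter state alphabet $\mathcal S$.

**Corollary 2.** *Suppose that $M\ge n^2$, and that the input distribution, test, and set $\mathcal A$ in Thm. 1 satisfy $M\beta_{s^n}\le n^{-1/2}$ and $\gamma_{s^n}\le n^{-3/2}$ for every admissible state sequence $s^n$. Then there is an $(M,\epsilon)$ code with*

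$$
\epsilon\le\max_{s^n}\alpha_{s^n}+\frac{\log e+\log|\mathcal S|+\sqrt{2\ln|\mathcal S|}}{\sqrt n},
$$

*where the maximum is over admissible sequences.*

*Proof.* Apply (3), noting that there are at most $|\mathcal S|^n$ admissible state sequences. ∎

The dispersion achievability argument of [4] uses its finite blocklength bound only in this way. There, $M$ is exponentially large, $M\beta_{s^n}\le n^{-1/2}$, and non-symmetrizability makes $\gamma_{s^n}$ exponentially small. The term $\alpha_{s^n}$ is then estimated by a Berry–Esseen theorem. Thm. 1 may be substituted into that argument without other changes. We do not reprove those channel-specific estimates or the converse of [4].
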